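\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\newcommand{\trG}{\tr_\Gamma}
\newcommand{\StrG}{\Str_\Gamma}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\NS}[1]{\ensuremath{(\mathrm{NS}_{#1})}}
\newcommand{\HH}[1]{\ensuremath{(\mathrm{H}_{#1})}}
\newcommand{\RR}[1]{\ensuremath{(\mathrm{R}_{#1})}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

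\begin{document}

\title[Convergence and regularity of $L^2$-eta forms]{Convergence and regularity of $L^2$-eta forms for normal coverings of fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a family of generalised Dirac operators on a normal covering of a fibre bundle with base $B$, Azzali constructed a continuous $L^2$-eta form assuming regular spectral projections and Novikov--Shubin invariants greater than $3(\dim B+1)$. We show that with regular spectral projections any positive Novikov--Shubin invariant suffices, and that the form is smooth. With no assumption on the projections, a locally uniform Novikov--Shubin exponent greater than $\frac12\dim B$ suffices, and this bound is sharp. Both results are cases of one estimate, and both give a strong local $L^2$-index theorem.
\end{abstract}

\maketitle

\section{Introduction}

The eta form of Bismut and Cheeger \cite{BC} transgresses between the two sides of the local index theorem for families \cite{Bi,BGV}. It is an integral over all times $t>0$ of a heat supertrace. When the fibres are closed and the kernels form a bundle, the integral converges at infinity because the spectrum has a gap above zero. On a \emph{normal covering of a fibre bundle} there is usually no gap. The component of degree zero, the $L^2$-eta invariant of Cheeger and Gromov \cite{CG}, exists nevertheless. In higher degrees one has to control how much spectrum lies near zero and how fast it moves with the base point.

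Heitsch and Lazarov \cite{HL} computed the large time limit of the superconnection Chern character for foliations under two assumptions. The first, \emph{regular spectral projections}, says that the projections onto the small spectrum are transversally smooth with uniformly bounded derivative. The second is that the Novikov--Shubin invariants exceed three times the codimension. With their method, Azzali \cite[Theorem 3.4, Corollary 3.8]{Az} constructed the $L^2$-eta form $\hat\eta_{(2)}$ over a base $B$ for families with regular spectral projections and Novikov--Shubin invariants greater than $3(\dim B+1)$. The form obtained there is continuous, so it enters the local index theorem only through weak derivatives. Differentiability is left open in \cite[Remark 3.9]{Az}.

Later work went in two directions. Benameur and Heitsch \cite{BH} lowered the bound of \cite{HL} to half the codimension, still assuming smooth spectral projections. Their theorem is an equality of Haefliger cohomology classes and gives no transgression form. Benameur, Heitsch and Wahl \cite{BHW} studied the sharpness of that bound on a foliation with dense leaves, which lies outside our setting. In the other direction, much more is known for the de Rham and signature operators, where a flat superconnection is available. After Gong and Rothenberg \cite{GR}, Azzali, Goette and Schick \cite{AGS} computed the large time limit for these operators with no spectral assumption. They constructed continuous $L^2$-eta and $L^2$-torsion forms when the Novikov--Shubin invariants are positive, and also for $L^2$-acyclic fibres of determinant class. So and Su \cite{SS} proved that in the first case the torsion form is smooth. For the eta form of a general Dirac family we know of no improvement on \cite{Az}.

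We treat general Dirac families $D$ by means of two exponents $\alpha$ and $\kappa$. If $P$ is the projection onto the $L^2$-kernel, we ask that, locally uniformly on $B$ as $t\to\infty$,
\[
\trG(e^{-tD^2}-P)=\mathcal O(t^{-\alpha}),\qquad \big\|[\nabla,e^{-tD^2}]\big\|=\mathcal O(t^{\kappa/2}).
\]
The main result, Theorem \ref{main}, shows that the degree $k$ part of $\hat\eta_{(2)}$ converges in $C^r$ as soon as
\begin{equation}\label{threshold}
2\alpha>\kappa\,(k+r).
\end{equation}
Families with regular spectral projections admit $\kappa=0$. Thus in Azzali's theorem \emph{the bound $3(\dim B+1)$ can be replaced by $0$, and the form is smooth}. Every family admits $\kappa=1$. Thus \emph{for $\alpha>\frac12\dim B$ no hypothesis on spectral projections is needed}, not even on $P$. The de Rham operator also admits $\kappa=0$; the results of \cite{AGS} that allow $\alpha=0$ are not covered here.

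In Section \ref{sec:rho} we identify the large time limit of the Chern character. We then obtain the local $L^2$-index theorem with ordinary derivatives, and compute the differential of the $L^2$-rho form. In Section \ref{sec:ex} we show that for $r=0$ the inequality \eqref{threshold} cannot be weakened, either for $\kappa=1$ and any $k\ge1$, or for $\kappa=\frac12,\frac13,\dots$ and even $k\geq 2$.

From \cite{GR,HL,BH,Az} we take the idea of cutting the spectrum at a level depending on $t$ and bounding the low part by the trace of its projection. We never differentiate these projections. On each fibre we cut the spectrum dyadically and differentiate in $t$, which removes the contribution of the kernel. Derivatives along $B$ are then recovered by the Landau--Kolmogorov inequality. To reach $\kappa<1$ we prove that a bound on the first horizontal derivative of $e^{-tD^2}$ controls all horizontal derivatives of the resolvent of $D$ (Proposition \ref{boot}).

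\section{Dirac families on normal coverings}

We use the setting of \cite[Section 2]{Az}. Let $M\to B$ be a smooth fibre bundle with closed fibre $Z$, and put $q=\dim B$. Fix a vertical metric, a horizontal distribution with curvature $T$, and a Hermitian vertical Clifford module $E$ with a unitary Clifford connection. Let $\tilde M\to M$ be a normal covering whose group $\Gamma$ acts along the fibres $\tilde Z$ of $\tilde M\to B$. We write $D^M$ for the family of Dirac operators on $M$ and $D=(D_b)_{b\in B}$ for its lift to $\tilde M$. The rescaled Bismut superconnection of the lifted family is
\[
\B_t=\sqrt t\,D+\nabla-\frac{c(T)}{4\sqrt t},\qquad \B=\B_1,
\]
where $\nabla$ is a unitary connection. Its curvature has the form
\[
\B^2=D^2+F,\qquad F=F_1+F_2+F_3+F_4,
\]
where $F_j$ is a $j$-form on $B$ with values in vertical differential operators of order at most one. In particular $F_1=[\nabla,D]$ and $F_2=\nabla^2-\frac14[D,c(T)]$.

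\emph{Even dimensional fibre.} We put $\StrG A=\trG(\varsigma A)$, where $\varsigma$ is the grading.

\emph{Odd dimensional fibre.} We use Quillen's formalism \cite{Q}. Replace $E$ by $E\oplus E$, let $\sigma$ be the odd involution exchanging the summands, and write $D$ and $c(T)$ for $\sigma D$ and $\sigma c(T)$. We put $\StrG A=\trG(\varsigma A)$ with $\varsigma=\sigma/2$.

In both cases $\varsigma$ is bounded and commutes with $D^2$, and our estimates use nothing else about it. Define
\[
\ch_t=\StrG e^{-\B_t^2},\qquad \gamma_t=\StrG\Big(\frac{d\B_t}{dt}e^{-\B_t^2}\Big).
\]
The form $\ch_t$ has the parity of $\dim Z$, and $\gamma_t$ has the opposite parity. They satisfy the transgression formula \cite[Section 2.2]{Az}
\begin{equation}\label{transg}
\pa_t\ch_t=-d\gamma_t .
\end{equation}
Let $X_0=1$ and $X_1=D+\frac14c(T)$. Denoting the part of degree $k$ by $[k]$, we have
\begin{equation}\label{scaling}
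\begin{gathered}
\ch_t^{[k]}=t^{-k/2}f^{0,k}(t),\qquad \gamma_t^{[k]}=\tfrac12\,t^{-(k+1)/2}f^{1,k}(t),\\
\text{where}\quad f^{p,k}(t)=\StrG\big(X_pe^{-t\B^2}\big)^{[k]}.
\end{gathered}
\end{equation}

\subsection{Local trivialisations}
All estimates are local on $B$. Over an open coordinate ball $U$ we trivialise $\tilde M$ and $E$ equivariantly, and multiply sections by the square root of the vertical volume density. The $D_b$ then become self-adjoint operators on one Hilbert space $H^0$, with a fixed Sobolev scale $H^s$. Moreover $\nabla=\sum_a db^a\,\nabla_a$ with $\nabla_a=\pa_a+\omega_a$, where $\omega_a$ is a vertical operator of order at most one. The operators $D$, $\omega_a$ and the coefficients of $F$ are lifted from $Z$. They are therefore smooth functions of $b$ with values in the bounded operators $H^{s+1}\to H^s$.

We write $\n{\cdot}$ for the operator norm on $H^0$, $\n\cdot_{s,s'}$ for the norm of operators $H^s\to H^{s'}$, and $\n A_{\tr}=\trG|A|$. Norms of operator valued forms are taken coefficientwise. For a multi-index $\beta$, $\pa^\beta$ is a derivative in $b$. The sign $\lesssim$ means inequality up to a constant which is uniform for $b$ in a compact subset of $U$. The constant may depend on exponents and orders of differentiation, but not on time or on spectral parameters.

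We recall two standard facts (see \cite[Appendix A]{Az}). First, $D-i\colon H^{s+1}\to H^s$ is an isomorphism for all $s$, so its inverse is smooth in $b$. Second, there is an integer $L$ such that for $\Gamma$-invariant operators
\begin{equation}\label{trclass}
\n A_{\tr}\lesssim\n A_{0,L}.
\end{equation}
In particular $\trG P\lesssim1$.

If $V$ is a smooth family of invertible operators and $\beta\ne0$, then $\pa^\beta(V^{-1})$ is a universal linear combination of the products
\begin{equation}\label{inverse}
V^{-1}(\pa^{\beta_1}V)V^{-1}\cdots(\pa^{\beta_l}V)V^{-1},\qquad \beta_1+\dots+\beta_l=\beta,\quad\beta_j\neq0 .
\end{equation}

\subsection{The heat operator}
Let $G(w)=(w-D^2)^{-1}$. Since $F$ has positive form degree,
\[
(w-\B^2)^{-1}=\sum_{l=0}^qG(w)\big(FG(w)\big)^l .
\]
For $x\in\R$ let $\cC_x$ be the contour $\{x+|y|+iy:y\in\R\}$, oriented by decreasing $y$. For $x<0$ and $j,N\ge0$, Cauchy's formula and $N$ integrations by parts give
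\begin{equation}\label{cauchy}
\pa_t^je^{-t\B^2}=\frac{t^{-N}}{2\pi i}\int_{\cC_x}e^{-tw}\,\pa_w^N\big[(-w)^j(w-\B^2)^{-1}\big]\,dw .
\end{equation}
If $N\ge j+L$, each term of the integrand with $l$ factors $F$ has at least $l+1+L$ factors $G(w)$. By \eqref{trclass} it is then of $\Gamma$-trace class, also after multiplication by $X_p$. In particular $e^{-tD^2}$ is smooth in $b$ for the trace norm.

\begin{definition}
Put $R_\ep=(D-i\ep)^{-1}$. For $\theta\ge0$, we say that \RR{\theta} holds on $U$ if for every $\beta$
\begin{equation}\label{Rtheta}
\big\|\pa^\beta(\ep R_\ep)\big\|\lesssim\ep^{-\theta|\beta|},\qquad0<\ep\le1 .
\end{equation}
\end{definition}

\begin{lemma}\label{crude}
\begin{enumerate}
\item[(a)] \RR{1} always holds.
\item[(b)] If \eqref{Rtheta} holds for $|\beta|=1$, then $\|\pa_ae^{-tD^2}\|\lesssim t^{\theta/2}$ for $t\ge1$.
\item[(c)] Assume \RR{\theta}. For each $j$ there is a number $N_0$, independent of $\beta$, such that for all $\beta$
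\[
|\pa^\beta\pa_t^jf^{p,k}(t)|\lesssim
\begin{cases}t^{N_0+\theta|\beta|/2},&t\ge1,\\ t^{-N_0},&t\le1.\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{inverse} and $\|(\pa^\beta D)R_\ep\|\lesssim\ep^{-1}$.

Let $t\ge1$ and $w\in\cC_{-1/t}$. Let $\zeta$ be either square root of $w$, and put $\ep=|\zeta|$. Then $|\operatorname{Im}\zeta|\ge\ep\sin\frac\pi8$ and $\ep\ge(2t)^{-1/2}$. We claim that
\begin{equation}\label{zeta}
\big\|\pa^\beta(D-\zeta)^{-1}\big\|\lesssim\ep^{-1}t^{\theta|\beta|/2}.
\end{equation}
If $\ep\geq1$, this follows from \eqref{inverse} and $\|(\pa^\beta D)(D-\zeta)^{-1}\|\lesssim1$. If $\ep\le1$, write $(D-\zeta)^{-1}=R_\ep V^{-1}$ with $V=1+(i\ep-\zeta)R_\ep$. The operator $V^{-1}=(D-i\ep)(D-\zeta)^{-1}$ is uniformly bounded, so \eqref{inverse} and \eqref{Rtheta} give the claim. Only derivatives of order at most $|\beta|$ are used.

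Now $G(w)=-(D-\zeta)^{-1}(D+\zeta)^{-1}$. Hence $\n{\pa_aG(w)}\lesssim|w|^{-1}t^{\theta/2}$, and integration against $e^{-tw}$ over $\cC_{-1/t}$ proves (b).

For (c) we use the iterated resolvent identity
\[
(D-\zeta)^{-1}=\sum_{n=0}^{2l-1}(\zeta-i)^nR_1^{n+1}+(\zeta-i)^{2l}R_1^l(D-\zeta)^{-1}R_1^l
\]
with $l=|s|+1$. Together with \eqref{zeta} it gives
\[
\big\|\pa^\beta(D-\zeta)^{-1}\big\|_{s,s+1}\lesssim(1+|w|)^{|s|+1}\,t^{1/2+\theta|\beta|/2}.
\]
Insert this in \eqref{cauchy} with $x=-1/t$ and $N=j+L$, and apply the Leibniz rule and \eqref{trclass}. Neither the number of resolvents nor the Sobolev indices involved depend on $\beta$. This proves the bound for $t\ge1$. For $t\le1$ use the contour $\cC_{-1}$, on which the same estimates hold with $t$ replaced by $1$.
\end{proof}

\subsection{Small time behaviour}
Let $\mathcal I=\int_{M/B}\hat A(M/B)\ch(E/S)$ be the local index form, normalised as in \cite[Proposition 2.3]{Az}.

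\begin{proposition}\label{small}
As $t\to0$ we have $\ch_t\to\mathcal I$ and $\gamma_t=\mathcal O(t^{-1/2})$, in $C^r$ on compact sets for every $r$.
\end{proposition}

\begin{proof}
For the family $D^M$ these statements are the local index theorem and its transgressed version; see \cite[Theorems 10.23 and 10.32]{BGV}, and \cite{BF,BC} for odd dimensional fibres. On the diagonal, the superconnection heat kernels on $M$ and on $\tilde M$ differ by $\mathcal O(t^{-c}e^{-c'/t})$ with $c'>0$, locally uniformly (\cite{Lo}, \cite[Lemma 2.4]{Az}). Apply this to the given family and to its extension over $B\times\R_+$, whose Chern character contains $\gamma_t$ (see the proof of \cite[Proposition 2.5]{Az}). It follows that $\ch_t$ and $\gamma_t$ differ from the corresponding forms of $D^M$ by $\mathcal O(t^\infty)$ in $C^0$. By Lemma \ref{crude}, which also applies to $D^M$, all derivatives of these differences are bounded by powers of $1/t$. By Lemma \ref{interp} the differences are $\mathcal O(t^\infty)$ in every $C^r$.
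\end{proof}

\section{The $L^2$-eta form}

\subsection{Two exponents}

\begin{definition}\label{exponents}
Let $\alpha>0$ and $0\le\kappa\le1$. The family $D$ satisfies \NS{\alpha} if
\[
\trG(e^{-tD^2}-P)\lesssim t^{-\alpha}\qquad(t\ge1),
\]
and it satisfies \HH{\kappa} if
\[
\big\|[\nabla,e^{-tD^2}]\big\|\lesssim t^{\kappa/2}\qquad(t\ge1).
\]
\end{definition}

Since $[\omega_a,e^{-tD^2}]$ is uniformly bounded for $t\ge1$, condition \HH{\kappa} is equivalent to $\|\pa_ae^{-tD^2}\|\lesssim t^{\kappa/2}$. Taking $t=\nu^{-2}$ in \NS{\alpha} gives
\begin{equation}\label{density}
\trG\chi_{(0,\nu]}(|D|)\lesssim\nu^{2\alpha},\qquad0<\nu\le1 .
\end{equation}

We compare these conditions with those of \cite{HL,Az}. The \emph{Novikov--Shubin invariant} $\alpha_b$ of $D_b$ is the supremum of the $\alpha$ with $\trG(e^{-tD_b^2}-P_b)=\mathcal O(t^{-\alpha})$. Let $P_\lambda=\chi_{(0,\lambda)}(D^2)$. The family has \emph{regular spectral projections} if $P$ and $P_\lambda$, for $\lambda$ small, are smooth in $b$, and $[\nabla,P]$ and $[\nabla,P_\lambda]$ are smoothing operators bounded independently of $\lambda$ \cite[Definition 3.1]{Az}.

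\begin{proposition}\label{cases}
\begin{enumerate}
\item[(a)] Every family satisfies \HH{1}.
\item[(b)] A family with regular spectral projections satisfies \HH{0}. Moreover $\alpha_b$ is locally constant, and \NS{\alpha} holds near $b$ whenever $0<\alpha<\alpha_b$.
\item[(c)] The family of de Rham operators $d^Z+d^{Z,*}$ satisfies \HH{0}.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) This follows from Lemma \ref{crude}(a) and (b).

(b) We work over a closed ball in $U$. The operators $[\omega_a,P]$ and $[\omega_a,P_\lambda]$ are uniformly bounded for $\lambda\le 1$. So there is $\lambda_0>0$ such that $P$ and $P_\lambda$, $\lambda\le\lambda_0$, are Lipschitz in $b$ for the operator norm, with a common constant. Write
\[
e^{-tD^2}=P+e^{-t\lambda_0}P_{\lambda_0}+\int_0^{\lambda_0}te^{-t\lambda}P_\lambda\,d\lambda+K_t,\qquad K_t=e^{-tD^2}(1-P-P_{\lambda_0}).
\]
The first three terms are Lipschitz uniformly in $t$. For $s\in[1,2]$ the operators $K_s$ are uniformly Lipschitz and have norm at most $e^{-\lambda_0}$. With $n=\lfloor t\rfloor$, the Lipschitz constant of $K_t=(K_{t/n})^n$ is therefore $\lesssim ne^{-(n-1)\lambda_0}\lesssim1$. This proves \HH{0}.

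Two projections of a von Neumann algebra at distance less than $1$ are unitarily equivalent in it. Hence $\trG P_\lambda$ is constant on the ball for $\lambda\leq\lambda_0$. The formula above then shows that $\trG(e^{-tD^2}-P)$ is independent of $b$ up to a uniform error $\mathcal O(e^{-t\lambda_0})$. This gives the remaining assertions.

(c) In our trivialisation $D_b=d_b+d_b^*$ with $d_b=g_b\,d^Zg_b^{-1}$, where $g_b$ is a smooth family of $\Gamma$-invariant bundle automorphisms. Thus $\pa_ad_b=[Y,d_b]$ with $Y=(\pa_ag_b)g_b^{-1}$ bounded. Since $\n{d_bu}^2+\n{d_b^*u}^2=\n{D_bu}^2$, the products of $R_\ep$ with $d_b$ or $d_b^*$, in either order, have norm at most $1$. Therefore $\n{\pa_aR_\ep}=\n{R_\ep(\pa_aD)R_\ep}\le4\n Y/\ep$, and Lemma \ref{crude}(b) applies with $\theta=0$.
\end{proof}

\subsection{The large time estimate}

\begin{theorem}\label{main}
Suppose that $D$ satisfies \NS{\alpha} and \HH{\kappa}. Let $k,r\ge0$ be integers with $2\alpha>\kappa(k+r)$, and let
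\[
0<\delta<\min\Big\{\frac12,\ \alpha-\frac{\kappa(k+r)}2\Big\}.
\]
Then there is a $k$-form $\ch_\infty^{[k]}$ of class $C^r$, equal to zero if $k$ is odd, such that as $t\to\infty$
\[
\gamma_t^{[k]}=\mathcal O(t^{-1-\delta}),\qquad\ch_t^{[k]}=\ch_\infty^{[k]}+\mathcal O(t^{-\delta})
\]
in $C^r$ on compact subsets of $B$.
\end{theorem}

The proof rests on two propositions. The first concerns derivatives along the base, and the second is an estimate on a single fibre.

\subsubsection{Horizontal derivatives of the resolvent}

\begin{proposition}\label{boot}
\HH{\kappa} implies \RR{\theta} for every $\theta>\kappa$.
\end{proposition}

\begin{proof}
We prove the following for $\theta>\kappa$:
\begin{equation}\label{step}
\RR{\theta}\ \Longrightarrow\ \RR{\theta'}\quad\text{for all }\ \theta'>\phi(\theta):=\theta\,\frac{1+\kappa}{1+\theta}.
\end{equation}
This suffices. Indeed, by Lemma \ref{crude}(a) the infimum $\theta_*$ of those $\theta>\kappa$ for which \RR{\theta} holds is finite. If $\theta_*>\kappa$, then $\phi(\theta)<\theta_*$ for $\theta$ close to $\theta_*$, and \eqref{step} gives a contradiction.

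Assume \RR{\theta} and let $b$ range over a compact subset of $U$. For $\lambda>0$ put
\[
h=\lambda^\theta,\qquad\mu=\lambda^{(\theta-\kappa)/(1+\kappa)},\qquad\ep=\mu\lambda=\lambda^{(1+\theta)/(1+\kappa)} .
\]
These numbers satisfy
\begin{equation}\label{scales}
h\ep^{-\kappa}=\mu,\qquad h=\ep^{\phi(\theta)} .
\end{equation}
By \RR{1} it is enough to consider small $\ep$. So we may assume that $\mu\le\frac12$, and that the balls of radius $h$ about the points $b$ stay in a fixed compact subset of $U$. Let
\[
A=DR_\lambda=1+i\lambda R_\lambda .
\]
Then $\n A\le1$, and $\|\pa^\beta A\|\lesssim h^{-|\beta|}$ by \RR{\theta}. Write $E_\nu(b)=\chi_{[0,\nu]}(|D_b|)$.

\emph{Step 1. For $\ep\le\nu\le\lambda$ and $|b'-b|\le h$ we have $\n{A(b')E_\nu(b)}\lesssim\nu/\lambda$.}

Let $Y=(1-E_{2\nu}(b'))E_\nu(b)$. Since $\n{A(b')E_{2\nu}(b')}\le2\nu/\lambda$, it suffices to bound $Y$. We argue as in the Davis--Kahan theorem \cite{DK}. Put $K=\exp(-D_b^2/\nu^2)$ and $K'=\exp(-D_{b'}^2/\nu^2)$. Then
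\[
YK-K'Y=(1-E_{2\nu}(b'))(K-K')E_\nu(b).
\]
The spectral theorem gives $\n{YK}\ge e^{-1}\n Y$ and $\n{K'Y}\le e^{-4}\n Y$. By \HH{\kappa} and \eqref{scales},
\[
\n Y\lesssim\n{K-K'}\lesssim h\nu^{-\kappa}\le\mu\le\nu/\lambda .
\]

\emph{Step 2. For $\ep\le\nu\le\lambda$, every $\beta$ and every $\tau>0$,}
\begin{equation}\label{step2}
\big\|(\pa^\beta A)(b)\,E_\nu(b)\big\|\lesssim h^{-|\beta|}\mu^{-\tau}\,\nu/\lambda .
\end{equation}
Keep $b$ fixed and consider the smooth function $b'\mapsto A(b')E_\nu(b)$ on the ball of radius $h$ about $b$. Its norm is $\lesssim\nu/\lambda$, and its derivatives of order $N$ are $\lesssim h^{-N}$. Lemma \ref{interp} bounds the left side of \eqref{step2} by a multiple of $h^{-|\beta|}(\nu/\lambda)^{1-|\beta|/N}$. Since $\nu/\lambda\ge\mu$, a large $N$ gives \eqref{step2}.

\emph{Step 3. Passage from $\lambda$ to $\ep$.} Let
\[
V=(D-i\ep)R_\lambda=\mu+(1-\mu)A,\qquad V^{-1}=(D-i\lambda)R_\ep=1-i(\lambda-\ep)R_\ep .
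\]
Then $\|V^{-1}\|\le\mu^{-1}$. Put $\nu_j=2^j\ep$ for $0\le j\le J$, where $\lambda/2<\nu_J\le\lambda$. At the point $b$ decompose
\[
1=E_{\nu_0}+\sum_{j=1}^J(E_{\nu_j}-E_{\nu_{j-1}})+(1-E_{\nu_J}).
\]
The operator $V^{-1}$ commutes with these projections. Its norm is at most $3\lambda/\nu_j$ on the range of the $j$-th one, $0\le j\le J$, and at most $3$ on the range of $1-E_{\nu_J}$. For $\beta\ne0$, \eqref{step2} therefore gives
\[
\big\|(\pa^\beta V)V^{-1}\big\|\lesssim(J+2)\,h^{-|\beta|}\mu^{-\tau}\lesssim h^{-|\beta|}\mu^{-2\tau}.
\]
By \eqref{inverse}, $\|\pa^\beta(V^{-1})\|\lesssim\mu^{-1}(h\mu^{2\tau})^{-|\beta|}$. Now $\pa^\beta(\ep R_\ep)=\frac{i\mu}{1-\mu}\pa^\beta(V^{-1})$ and $\mu\ge\ep$. With \eqref{scales} we get
\[
\big\|\pa^\beta(\ep R_\ep)\big\|\lesssim\ep^{-(\phi(\theta)+2\tau)|\beta|}.
\]
Since $\tau$ is arbitrary, \eqref{step} follows.
\end{proof}

From now until the end of the proof of Theorem \ref{main} we assume \NS{\alpha} and \RR{\theta}. Write $F_1=\sum_a db^aF_{1,a}$, so that $F_{1,a}=\pa_aD+[\omega_a,D]$.

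\begin{lemma}\label{vertices}
Let $\Lambda_\ep=(D^2+\ep^2)^{-1/2}$ with $0<\ep\le1$. Then
\[
\n{\Lambda_\ep F_j\Lambda_\ep}\lesssim\ep^{-j(1+\theta)}\quad(1\le j\le4),\qquad\text{and}\qquad PF_1P=0 .
\]
\end{lemma}

\begin{proof}
For $j\ge2$ use $\n{\Lambda_\ep}\le\ep^{-1}$ and $\n{F_j\Lambda_\ep}\lesssim\ep^{-1}$. For $j=1$ we have
\[
R_\ep F_{1,a}R_\ep=-\pa_aR_\ep-[\omega_a,R_\ep],
\]
which has norm $\lesssim\ep^{-1-\theta}$. This proves the estimate, because $\Lambda_\ep$ and $R_\ep$ differ by a unitary function of $D$.

By \NS{\alpha}, $P$ is a locally uniform limit of $e^{-tD^2}$ in trace norm, so it is continuous in trace norm. For all $b,b'$ we have $P_b(D_{b'}-D_b)P_{b'}=0$. Let $b'\to b$ along the $a$-th coordinate line and divide by the increment. The difference quotient of $b'\mapsto P_bD_{b'}$ converges in operator norm, and $P_{b'}\to P_b$ in trace norm. Hence $P(\pa_aD)P=0$. Finally $P[\omega_a,D]P=0$, since $DP=0$.
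\end{proof}

\subsubsection{The estimate on one fibre}
Fix $p\in\{0,1\}$ and $k$, and put
\[
f=f^{p,k},\qquad m=\lfloor k/2\rfloor+1-p,\qquad\alpha'=\alpha-\theta k/2 .
\]
For $n\ge0$ let
\[
\mu_n=2^{-n},\qquad Q_n=\chi_{(\mu_n,\infty)}(|D|),\qquad\Pi_n=P+Q_n,
\]
and let $\Pi_\infty=1$. For $0\le n\le\infty$ and any $x<0$ define
\begin{gather*}
W_n(w)=\Big(X_p\sum_{l=0}^qG(w)\Pi_n\big(FG(w)\Pi_n\big)^l\Big)^{[k]},\\
f_n(t)=\StrG\frac1{2\pi i}\int_{\cC_x}e^{-tw}W_n(w)\,dw .
\end{gather*}
The integral is of $\Gamma$-trace class by the integration by parts in \eqref{cauchy}, and $f_\infty=f$. The functions $f_n$ with $n<\infty$ will not be differentiated in $b$.

By a \emph{word} we mean a product of total form degree $k$ of the type
\begin{equation}\label{word}
X\,g_0F_{j_1}g_1\cdots F_{j_l}g_l,\qquad g_s=G(w)e_s,
\end{equation}
where the $e_s$ are spectral projections of $|D|$. Here $X=1$ if $p=0$, while $X=D$ or $X=\frac14c(T)$ if $p=1$. Thus $W_n$ is a finite sum of words. If $e_s\le\Pi_n$ with $n<\infty$, the functional calculus defines $g_s$ for all $w\notin\{0\}\cup[\mu_n^2,\infty)$.

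\begin{lemma}\label{words}
Let $n<\infty$ and $\mu=\mu_n$. Consider a word in which some $e_s$ has finite trace.
\begin{enumerate}
\item[(a)] Suppose that $w\in\cC_{-\mu^2}$, or that $w\in\cC_{\mu^2/2}$ and all $e_s\le\Pi_n$. Then the trace norm of the word is
\[
\lesssim\mu^{p-2-k(1+\theta)}\min_s\trG e_s ,
\]
uniformly in $n$.
\item[(b)] If all $e_s\le\Pi_n$, then the supertrace of the word is holomorphic outside $\{0\}\cup[\mu^2,\infty)$ and has a pole of order at most $m$ at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Lambda=\Lambda_\mu$. The distance from a real number $y$ to $\cC_x$ is $(y-x)/\sqrt2$ if $y\ge x$, and $x-y$ otherwise. So in both cases $\n{\Lambda^{-2}g_s}\le6$, and hence $\n{\Lambda^{-2}g_s}_{\tr}\le6\trG e_s$. Write the word as
\[
(X\Lambda)(\Lambda^{-2}g_0)(\Lambda F_{j_1}\Lambda)(\Lambda^{-2}g_1)\cdots(\Lambda F_{j_l}\Lambda)(\Lambda^{-2}g_l)\Lambda .
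\]
Estimate one factor $\Lambda^{-2}g_s$ in trace norm and all other factors in operator norm, using Lemma \ref{vertices}. For $X=1$ the resulting power of $\mu$ is $\mu^{-2-k(1+\theta)}$. For $X=D$ it is $\mu^{-1-k(1+\theta)}$, because $\n{D\Lambda}\le1$. For $X=\frac14c(T)$ we have $\sum j_s=k-2$, and the power is $\mu^{-2-(k-2)(1+\theta)}\le\mu^{-1-k(1+\theta)}$.

(b) By expanding the word we may assume that each $g_s$ either equals $P/w$ or has $e_s\le Q_n$. Factors of the second kind are holomorphic outside $[\mu^2,\infty)$. Let $u$ be the number of factors $P/w$. We assume that $u\geq1$ and that the supertrace is not identically zero, and show that $u\le m$.

Since $PF_1P=0$, the part of the word between two consecutive factors $P/w$ has form degree at least $2$. For $X=1$ this gives $k\ge2(u-1)$. For $X=\frac14c(T)$ it gives $k\ge2u$. Let $X=D$. Then $g_0\ne P/w$ because $DP=0$. Also $g_l\ne P/w$, by the trace property and $P\varsigma D=0$. So there is a factor of positive degree before the first $P/w$, and another after the last. Hence again $k\ge2u$. In all cases $u\le m$.
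\end{proof}

\begin{proposition}\label{fibre}
We have
\[
|\pa_t^mf_n(t)|\lesssim t^{-m+(k-p)/2-\alpha'}
\]
for $n=\infty$ and $t\ge1$. The same holds for $n<\infty$ and $t\ge\mu_n^{-2}$, uniformly in $n$.
\end{proposition}

\begin{proof}
For finite $n$ we decompose
\[
f=\underbrace{f-f_n}_{I}+\underbrace{\sum_{s=1}^n(f_s-f_{s-1})}_{II}+\underbrace{f_0}_{III}.
\]
We shall use that for $|x|\le\mu^2$ and $t\ge\mu^{-2}$
\begin{equation}\label{contour}
\int_{\cC_x}|w|^j\,|e^{-tw}|\,|dw|\lesssim\mu^{2j+2}e^{-tx}.
\end{equation}

\emph{The term I.} Replace the projections $\Pi_\infty$ by $\Pi_n$ one at a time. This writes $W_\infty-W_n$ as a sum of a bounded number of words, each containing the projection $1-\Pi_n=\chi_{(0,\mu_n]}(|D|)$. Integrate over $\cC_{-\mu_n^2}$. By Lemma \ref{words}(a), \eqref{density} and \eqref{contour}, for every $j\ge0$
\begin{equation}\label{I}
|\pa_t^j(f-f_n)(t)|\lesssim\mu_n^{2j+p-k+2\alpha'},\qquad\mu_n^{-2}\le t\le4\mu_n^{-2}.
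\end{equation}

\emph{The term II.} In the same way, $W_s-W_{s-1}$ is a sum of a bounded number of words. All their projections are $\le\Pi_s$, and each word contains the projection $\chi_{(\mu_s,2\mu_s]}(|D|)$, whose trace is $\lesssim\mu_s^{2\alpha}$. We have
\[
\pa_t^m(f_s-f_{s-1})(t)=\frac1{2\pi i}\int_{\cC_x}e^{-tw}(-w)^m\StrG\big(W_s-W_{s-1}\big)(w)\,dw .
\]
By Lemma \ref{words}(b) the integrand has no pole at $0$. So the contour can be moved to $\cC_{\mu_s^2/2}$, and Lemma \ref{words}(a) and \eqref{contour} give
\begin{equation}\label{II}
|\pa_t^m(f_s-f_{s-1})(t)|\lesssim\mu_s^{2m+p-k+2\alpha'}e^{-t\mu_s^2/2},\qquad t\ge\mu_s^{-2}.
\end{equation}

\emph{The term III.} For later use we treat $f_n$ for any fixed finite $n$. In this step the constants may depend on $n$. Expand $G(w)\Pi_n=P/w+G(w)Q_n$ and write $W_n=W_n'+W_n''$, where $W_n'$ collects the words with at least one factor $P/w$. Move the contour to $\cC_{\mu_n^2/2}$. Lemma \ref{words} applies to $W_n'$, which contributes a residue at $0$ and an exponentially small integral. The part $W_n''$ is holomorphic outside $[\mu_n^2,\infty)$, and $\n{G(w)Q_n}_{s,s+2}$ is bounded on the new contour. After integration by parts as in \eqref{cauchy}, its integral is exponentially small in trace norm. Hence for $t\geq1$ and every $j$
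\begin{equation}\label{III}
|\pa_t^j(f_n-\varphi_n)(t)|\lesssim e^{-t\mu_n^2/2},\qquad\varphi_n(t)=\Res_{w=0}\big(e^{-tw}\StrG W_n'(w)\big).
\end{equation}
By Lemma \ref{words}(b), $\pa_t^m\varphi_n=0$. In particular $|\pa_t^mf_0(t)|\lesssim e^{-t/2}$.

\emph{Summation.} Put $v=2m+p-k+2\alpha'$ and let $t\ge\mu_n^{-2}$. The numbers $t\mu_s^2$, $s\le n$, are at least $1$ and form a geometric progression of ratio $4$. So, whatever the sign of $v$,
\[
\sum_{s=1}^n\mu_s^ve^{-t\mu_s^2/2}=t^{-v/2}\sum_{s=1}^n(t\mu_s^2)^{v/2}e^{-t\mu_s^2/2}\lesssim t^{-v/2}.
\]
With \eqref{II} and the bound on $f_0$, this proves the assertion for finite $n$. To obtain it for $f$, choose $n$ with $\mu_n^{-2}\le t<4\mu_n^{-2}$ and add \eqref{I} with $j=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\theta>\kappa$ with $\delta<\alpha-\theta(k+r)/2$. By Proposition \ref{boot}, \RR{\theta} holds. Given a compact subset of $U$, we apply Lemma \ref{interp} to $b\mapsto\pa_t^mf(t)$ on balls of radius $h_0t^{-\theta/2}$ about its points, with $h_0$ small and fixed. By Proposition \ref{fibre} we can take for $A_0$ a multiple of $t^{-m+(k-p)/2-\alpha'}$. By Lemma \ref{crude}(c) we can take for $A_1$ a multiple of $t^{N_0}$, where $N_0$ does not depend on the order $N$ of the interpolation. So there is $c$, independent of $N$, such that for $|\beta|\le r$
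\[
|\pa^\beta\pa_t^mf(t)|\lesssim t^{-m+(k-p)/2-\alpha'+\theta r/2+cr/N}.
\]
Taking $N$ large, we obtain
\begin{equation}\label{Cr}
\pa_t^mf(t)=\mathcal O\big(t^{-m+(k-p)/2-\delta}\big)\quad\text{in }C^r .
\end{equation}
We now integrate from $t=1$, where $f$ and its time derivatives are smooth in $b$.

Suppose that $p=1$, or that $p=0$ and $k$ is odd. The exponent in \eqref{Cr} is then $-\delta$ or $-\frac12-\delta$, and so is greater than $-1$. Integrating $m$ times gives $f(t)=\mathcal O(t^{(k-p)/2-\delta})$ in $C^r$. By \eqref{scaling} this is the assertion for $\gamma_t^{[k]}$, and for $\ch_t^{[k]}$ with $k$ odd.

Suppose that $p=0$ and $k=2j$. Then \eqref{Cr} reads $\pa_t^{j+1}f=\mathcal O(t^{-1-\delta})$. Hence $\pa_t^jf$ converges in $C^r$ at the rate $t^{-\delta}$. Call its limit $j!\,\ch_\infty^{[k]}$. After $j$ more integrations, $f(t)=t^j\ch_\infty^{[k]}+\mathcal O(t^{j-\delta})$ in $C^r$, and \eqref{scaling} completes the proof.
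\end{proof}

The theorem is local, so $\alpha$ and $\kappa$ may vary from one open subset of $B$ to another. Combining it with Propositions \ref{small} and \ref{cases} gives the following.

\begin{cor}\label{eta}
If \NS{\alpha} and \HH{\kappa} hold and $2\alpha>\kappa(k+r)$, then the degree $k$ part of
\[
\hat\eta_{(2)}(D)=\int_0^\infty\gamma_t\,dt
\]
converges absolutely in $C^r$ on compact sets. In particular:
\begin{enumerate}
\item[(a)] If $D$ has regular spectral projections and $\alpha_b>0$ for all $b$, then $\hat\eta_{(2)}(D)$ is a smooth form.
\item[(b)] If $D$ is any family satisfying \NS{\alpha} with $\alpha>\frac12\dim B$, then $\hat\eta_{(2)}(D)$ is a continuous form, and its degree $k$ part is of class $C^{\dim B-k}$.
\end{enumerate}
\end{cor}

\begin{remark}
The family Novikov--Shubin invariant used in \cite{Az} is $\inf_{b\in K}\alpha_b$ for compact $K\subset B$, whereas \NS{\alpha} asks for a locally uniform constant. By Proposition \ref{cases}(b) this uniformity is automatic under the hypotheses of \cite{Az}. So each of (a) and (b) contains \cite[Corollary 3.8]{Az}.
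\end{remark}

\section{The local index theorem and the $L^2$-rho form}\label{sec:rho}

\subsection{The Chern character of the kernel}
For odd dimensional fibres $\ch_t$ has odd degree, so the limits in Theorem \ref{main} vanish. In this subsection the fibres are even dimensional. Our hypotheses do not include differentiability of $P$. We show that the kernel nevertheless has a curvature, with coefficients in the noncommutative $L^j$-spaces of $\trG$, whose norms are $(\trG|A|^j)^{1/j}$.

\begin{proposition}\label{limit}
Assume \NS{\alpha} and \HH{\kappa}. Then $\ch_\infty^{[0]}=\StrG P$. Let $k=2j\ge2$ and $2\alpha>\kappa k$. At each $b$ the operators $Y_{a,n}=D^{-1}Q_nF_{1,a}P$ converge in $L^k$, as $n\to\infty$, to operators $Y_a$. With
\[
\Omega=P\nabla^2P+\sum_{a,a'}db^a\,db^{a'}\,Y_a^*Y_{a'}
\]
we have $\ch_\infty^{[k]}=\frac{(-1)^j}{j!}\StrG\Omega^j$. If $P$ is a smooth family of smoothing operators, then $\Omega=(P\nabla P)^2$.
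\end{proposition}

\begin{proof}
The assertion in degree zero follows from \NS{\alpha}. For $k\ge2$ choose $\theta>\kappa$ with $\alpha'=\alpha-\theta k/2>0$. By Lemma \ref{vertices} with $\ep=\mu_n$, the difference $Y_{a,n}-Y_{a,n-1}$ has operator norm $\lesssim\mu_n^{-\theta}$. Its range lies in that of $Q_n-Q_{n-1}$, whose trace is $\lesssim\mu_n^{2\alpha}$. Its $L^k$-norm is therefore $\lesssim\mu_n^{2\alpha'/k}$, which is summable. So $Y_a$ exists. Put
\[
\Omega_n=P(F_2-F_1Q_nD^{-2}F_1)P=P\nabla^2P+\sum_{a,a'}db^a\,db^{a'}\,Y_{a,n}^*Y_{a',n}.
\]
The second equality holds because $P[D,c(T)]P=0$ and because $F_{1,a}$ is odd and symmetric. By H\"older's inequality, $\StrG\Omega_n^j\to\StrG\Omega^j$.

Take $p=0$, so that $m=j+1$, and let $\ell_n=\lim_{t\to\infty}\pa_t^jf_n(t)$ for $n\le\infty$. Thus $\ell_\infty=j!\ch_\infty^{[k]}$. Integrate the estimates of Proposition \ref{fibre} for $f$ and $f_n$ over $[\mu_n^{-2},\infty)$, and use \eqref{I} at $t=\mu_n^{-2}$. This gives $|\ell_\infty-\ell_n|\lesssim\mu_n^{2\alpha'}$.

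By \eqref{III}, $\ell_n$ is $(-1)^j$ times the coefficient of $w^{-j-1}$ in $\StrG W_n'(w)$. A nonzero word of degree $2j$ with $j+1$ factors $P/w$ begins and ends with such a factor. Between two consecutive ones it has either $F_2$ or $F_1G(w)Q_nF_1$. Since $G(0)Q_n=-Q_nD^{-2}$, we get $\ell_n=(-1)^j\StrG\Omega_n^j$. Letting $n\to\infty$ proves the formula.

If $P$ is smooth, differentiating $DP=0$ gives $F_{1,a}P=-D[\nabla_a,P]$. Hence $Y_a=-[\nabla_a,P]P$, and $\Omega=P\nabla^2P+P[\nabla,P]^2P=(P\nabla P)^2$.
\end{proof}

When $2\alpha>\kappa\dim B$ we accordingly write $\ch_\Gamma(\ker D)=\sum_k\ch_\infty^{[k]}$. It equals $\StrG(Pe^{-\Omega})$ for even dimensional fibres, and zero for odd dimensional fibres.

\begin{theorem}\label{index}
Assume \NS{\alpha} and \HH{\kappa} with $2\alpha>\kappa\dim B$; this holds locally in both cases of Corollary \ref{eta}. Then the components of $\hat\eta_{(2)}(D)$ of degree less than $\dim B$ are of class $C^1$, and
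\[
d\hat\eta_{(2)}(D)=\int_{M/B}\hat A(M/B)\ch(E/S)-\ch_\Gamma(\ker D)
\]
at every point of $B$. If $\kappa=0$, all the forms in this identity are smooth.
\end{theorem}

\begin{proof}
For $k<\dim B$ we have $2\alpha>\kappa(k+1)$. So $\int_0^\infty\gamma_t^{[k]}dt$ converges in $C^1$, and $\ch_t^{[k+1]}$ converges in $C^0$ as $t\to0$ and as $t\to\infty$. Integrating \eqref{transg} gives the identity in degree $k+1$. In degree zero, \eqref{transg} says that $\ch_t^{[0]}$ is independent of $t$.
\end{proof}

\subsection{The $L^2$-rho form}
Suppose in addition that $\ker D^M$ is a vector bundle. Then the eta form $\hat\eta(D^M)$ is smooth and $d\hat\eta(D^M)=\mathcal I-\ch(\ker D^M)$, where the last term is zero for odd dimensional fibres \cite{BC,BGV}. Following \cite[Definition 4.1]{Az}, put $\hat\rho_{(2)}=\hat\eta_{(2)}(D)-\hat\eta(D^M)$. Subtracting the two index formul\ae{} strengthens the weak closedness proved in \cite[Proposition 4.3]{Az}.

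\begin{cor}
Under the hypotheses of Theorem \ref{index}, if $\ker D^M$ is a vector bundle then
\[
d\hat\rho_{(2)}=\ch(\ker D^M)-\ch_\Gamma(\ker D).
\]
In particular, if the fibres are odd dimensional and $D$ has regular spectral projections and positive Novikov--Shubin invariants, then $\hat\rho_{(2)}$ is a smooth closed form.
\end{cor}

\section{Sharpness of the bound}\label{sec:ex}

The first example below is the product of a circle with Lusztig's family of flat line bundles on a torus \cite{Lu}. The same line bundle, restricted to an irrational foliation, is used in \cite{BHW}.

\begin{proposition}\label{sharp}
Let $\kappa=1$ and $q\ge1$, or let $\kappa=1/l$ with $l\geq2$ an integer and $q\geq 2$ even. There is a family of twisted spin Dirac operators on a normal covering of a fibre bundle over $B=\R^q$ with the following properties. It has $P=0$ and satisfies \HH{\kappa} and \NS{\alpha} with $2\alpha=\kappa q$. The estimate $\gamma_t^{[q]}=\mathcal O(t^{-1-\delta})$ fails on every neighbourhood of $0$, for every $\delta>0$. The form $\int_0^\infty\gamma_t^{[q]}dt$ is discontinuous at $0$.
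\end{proposition}

\begin{proof}
\emph{The case $\kappa=1$.} Let $Z=(\R/2\pi\mathbb Z)^{q+1}$ with flat coordinates $x_0,\dots,x_q$. Let $M=B\times Z$ with the product structure, $\tilde Z=S^1\times\R^q$ and $\Gamma=\mathbb Z^q$. On the trivial spinor bundle take the connection
\[
d+i\Big(b^1dx_0+\sum_{j=1}^qb^jdx_j\Big).
\]
After Fourier transform, with dual variables $(n,\xi)\in\mathbb Z\times\R^q$, the operator $D$ is multiplication by $\sum_{j=0}^qy_jc_j$. Here $y_0=n+b^1$, $y_j=\xi_j+b^j$ for $j\ge1$, and the $c_j$ are anticommuting self-adjoint involutions. The $\Gamma$-trace of a multiplier is its matrix trace, summed over $n$ and integrated over $\xi$. Since $D^2=|y|^2$, we have $P=0$ and \NS{q/2} holds. Condition \HH{1} always holds.

We have $\B_t^2=t|y|^2+\sqrt t\sum_j dy_j\,c_j$, where $d$ is the differential in $b$. A product of distinct $c_j$ has nonzero supertrace exactly when it contains all of them. Hence, for some $C\ne0$,
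\[
\gamma_t^{[q]}=C\,t^{(q-1)/2}\sum_{n}\int_{\R^q}e^{-t|y|^2}\Big(\sum_{j=0}^q(-1)^jy_j\,dy_0\cdots\widehat{dy_j}\cdots dy_q\Big)d\xi .
\]
The terms with $j\ge1$ are odd in $y_j$ and integrate to zero. What remains is
\begin{equation}\label{example}
\gamma_t^{[q]}=C'\,t^{-1/2}\sum_{n\in\mathbb Z}(n+u)e^{-t(n+u)^2}\,db^1\cdots db^q,\qquad C'\ne0,
\end{equation}
with $u=b^1$. At $u=t^{-1/2}$ the coefficient is asymptotic to $C'e^{-1}t^{-1}$, so the estimate fails. The integral of the coefficient over $t$ is $C'\sqrt\pi$ times the eta invariant of the spectrum $\mathbb Z+u$. This invariant is $0$ for $u=0$ and $1-2u$ for $0<u<1$, so it is discontinuous.

\emph{The case $\kappa=1/l$.} Write the nilpotent Jordan block of size $l$ as $J=A+iA'$ with $A,A'$ Hermitian. Consider the family over $\R^2$ with fibre the flat two-torus, covered by $\R^2$ and twisted by $\mathbb C^l$ with connection
\[
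d+i(b^1+A)dx_1+i(b^2+A')dx_2 .
\]
After Fourier transform, $D^+$ is multiplication by $z+J$, where $z=(\xi_1+b^1)+i(\xi_2+b^2)$. We have $\det(z+J)=z^l$ and $\dim\ker J=1$. So near $z=0$ each of $D^-D^+$ and $D^+D^-$ has one small eigenvalue. It is $|z|^{2l}$ times a smooth positive function, and its eigenprojection is smooth. The rest of the spectrum stays away from zero. It follows that this family has $P=0$ and satisfies \NS{1/l} and \HH{1/l}.

Let $\ch_t'$ and $\gamma_t'$ be its forms. They have constant coefficients, because a translation in $b$ amounts to a translation in $\xi$. Since $J$ is unitarily equivalent to $-J$, they are also invariant under $b\mapsto-b$. The one-form $\gamma_t'$ therefore vanishes. By \eqref{transg} and Proposition \ref{small}, $\ch_t'$ equals the local index form, whose degree two part is a nonzero multiple of $db^1db^2$.

Now take the product of $q/2$ copies of this family, which has base $\R^q$. Multiply its fibres by a circle with connection $d+i(b^1)^ldx_0$, and do not unwrap this circle. The heat operator of the circle has eigenvalues $e^{-t(n+(b^1)^l)^2}$ and constant eigenvectors. For $t\ge1$ its trace is bounded and its derivative in $b$ is $\mathcal O(t^{1/(2l)})$. The heat operator of the product is the tensor product of those of the factors. So the product has $P=0$ and satisfies \NS{q/(2l)} and \HH{1/l}. The superconnection heat operator is a tensor product as well. Since $\gamma_t'=0$, the form $\gamma_t$ of the product is, up to a nonzero constant, that of the circle times the forms $\ch_t'$ of the other factors. Thus \eqref{example} holds with $u=(b^1)^l$, and we conclude as before.
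\end{proof}

\begin{remark}
In agreement with Corollary \ref{eta}(a), these families do not have regular spectral projections. In the first one, for $b$ near $0$ and $\lambda$ small, $P_\lambda$ is multiplication by the characteristic function of a ball in $\R^q$ with centre $-b$. It is not even norm continuous in $b$.
\end{remark}

\appendix
\section{An interpolation inequality}

We use the following local form of the classical Landau--Kolmogorov inequality.

\begin{lemma}\label{interp}
Let $u$ be a $C^N$ function on the closed ball of radius $h$ about $b\in\R^q$, with values in a Banach space. Let $0<A_0\le A_1$. Suppose that on this ball $\n u\le A_0$, and $h^N\|\pa^\beta u\|\le A_1$ for $|\beta|=N$. Then for $|\beta|<N$
\[
\|\pa^\beta u(b)\|\le C\,h^{-|\beta|}A_0\,(A_1/A_0)^{|\beta|/N},
\]
where $C$ depends only on $q$ and $N$.
\end{lemma}

\begin{proof}
After composing with linear functionals of norm one, we may assume that $u$ is scalar. Put $h'=h(A_0/A_1)^{1/N}\le h$. By Taylor's formula the polynomial
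\[
x\longmapsto\sum_{|\beta|<N}\pa^\beta u(b)\,\frac{(h'x)^\beta}{\beta!}
\]
is bounded on the unit ball by $C(q,N)A_0$. All norms on the space of polynomials of degree less than $N$ are equivalent. So its coefficients satisfy a bound of the same kind, which is the assertion.
\end{proof}

\end{document}
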